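\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\hull}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{koebe}{Koebe principle}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Quasi-symmetric conjugacy and non-recurrence]
{Quasi-symmetric conjugacy to a piecewise affine map and non-recurrence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E05}
\keywords{Interval maps, quasi-symmetric conjugacy, doubling measure, semi-hyperbolicity}

\begin{document}

\begin{abstract}
Let $f$ be a topologically exact $C^3$ interval map whose critical points are non-flat and whose periodic points are hyperbolic repelling. Huaibin Li showed that four properties of $f$ are equivalent: semi-hyperbolicity, non-recurrence of the critical points, doubling of the maximal entropy measure, and quasi-symmetric conjugacy to a map of constant slope. We give a short proof. In the main implication, an elementary counting argument replaces the Topological Collet--Eckmann condition, nice couples and the Koebe principle.
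\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A topologically exact multimodal map becomes piecewise affine, with constant slope, after a continuous change of coordinates. This change of coordinates removes the critical points, so it has to distort lengths. Whether it can be quasi-symmetric depends only on the recurrence of the critical points.

Let $I$ be a compact interval. A homeomorphism $h:I\to I$ is \emph{quasi-symmetric} if the ratio $|h(J)|/|h(J')|$ is bounded over all pairs of adjacent intervals $J,J'\subset I$ of equal length. We call $f:I\to I$ \emph{multimodal} if it is continuous, not injective, and strictly monotone on each of finitely many intervals covering $I$. It is \emph{topologically exact} if each non-empty open set is mapped onto $I$ by some iterate. If $f$ is $C^1$, the zeros of $Df$ are its \emph{critical points}, and they form the set $\Crit(f)$. Such a map is \emph{of class $C^3$ with non-flat critical points} if it is $C^3$ away from $\Crit(f)$ and, near each critical point $c$,
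$$|\psi\circ f|=|\phi|^{\ell_c}$$
for some $\ell_c>1$ and some $C^3$ diffeomorphisms $\phi,\psi$ of $\R$ with $\phi(c)=\psi(f(c))=0$. A point $p$ of period $n$ is \emph{hyperbolic repelling} if $|Df^n(p)|>1$. A point $x$ is \emph{recurrent} if it belongs to the set $\omega(x)$ of subsequential limits of $(f^n(x))_{n\ge0}$. A \emph{maximal entropy measure} is an invariant probability measure whose entropy equals the topological entropy $h_\tp(f)$.

Given $x\in I$, $r>0$ and an integer $m\ge0$, let $W_m$ be the open ball $B(f^m(x),r)$ of $I$. For $0\le j<m$, let $W_j$ be the component of $f^{-(m-j)}(W_m)$ that contains $f^j(x)$. We call $W_0,\dots,W_m$ an \emph{$r$-chain}. Its \emph{criticality} is the number of $j<m$ such that $W_j$ meets $\Crit(f)$. The map $f$ is \emph{semi-hyperbolic} if, for some $r>0$, the criticality of $r$-chains is bounded.

Our purpose is to give a short proof of the following theorem.

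\begin{theorem}[Li \cite{Li13}]\label{t:main}
Suppose that $f:I\to I$ is a topologically exact multimodal map of class $C^3$ with non-flat critical points, and that every periodic point of $f$ is hyperbolic repelling. Then the following are equivalent.
\begin{enumerate}[(1)]
\item $f$ is semi-hyperbolic.
\item No critical point of $f$ is recurrent.
\item The maximal entropy measure $\mu_f$ of $f$ is doubling.
\item A quasi-symmetric homeomorphism conjugates $f$ to a piecewise affine map with slopes $\pm\exp(h_\tp(f))$.
\end{enumerate}
\end{theorem}

Here a measure $\mu$ on $I$ is \emph{doubling} if there are $C_*,r_*>0$ such that $\mu(B(x,2r))\le C_*\mu(B(x,r))$ whenever $x\in I$ and $0<r<r_*$.

The definition of criticality printed in \cite{Li13} counts only turning points, while the proofs there count all critical points, as we do. The two counts agree when every critical point is a turning point. In general all critical points have to be counted, since otherwise $(1)$ does not imply $(2)$; see Remark~\ref{r:inflection}.

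Semi-hyperbolicity and its relation to non-recurrence go back to the work of Carleson, Jones and Yoccoz on complex polynomials \cite{CJY94}. Ha\"{\i}ssinsky and Pilgrim \cite{HP09} proved that the maximal entropy measure of a semi-hyperbolic rational map is doubling, and Rivera-Letelier \cite{Riv10} proved the converse. Theorem~\ref{t:main} is the real counterpart of these results, and it answers a question of Bruin \cite{Bru96} on unimodal maps.

The hard part of the theorem is to exclude recurrent critical points. The proof in \cite{Li13} follows \cite{Riv10}. It derives the Topological Collet--Eckmann condition from \cite{Riv12}, obtains nice couples of large modulus as in \cite{PRL07}, uses them to construct pull-backs of prescribed criticality, and estimates these with Koebe principles. We keep the obstruction found by Rivera-Letelier: after many passages near critical points, an iterate behaves like a high power. To find such an iterate, we simply stop at the \emph{first} time at which the critical orbit has made a given number of close approaches to $\Crit(f)$, measured in the affine model (Lemma~\ref{l:count} in \S\ref{s:converse}). Minimality bounds the number of approaches at every larger scale, and the distortion is then controlled by a geometric series. The resulting proof of $(4)\Rightarrow(2)$ quotes no theorem. Our notion of close approach resembles the recurrence condition in the definition of hyperbolic times \cite{ABV00}. Estimating distortion by sums of lengths divided by distances to the critical set is classical; see for example \cite{BC85}.

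For $(2)\Rightarrow(3)$ we pass to a large scale with bounded criticality, as in \cite{CJY94,HP09,Li13}. We need the Koebe principle only for diffeomorphic branches, and we include the case of intervals near $\partial I$. The only other results quoted in the proof of Theorem~\ref{t:main} are three classical facts on piecewise monotone maps, listed in \S\ref{ss:model}. The proof of $(1)\Leftrightarrow(2)$ is essentially that of \cite{Li13}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:recurrence} gives $(1)\Leftrightarrow(2)$. Proposition~\ref{p:doubling} and the first assertion of Lemma~\ref{l:model} give $(2)\Rightarrow(3)$. The second assertion of Lemma~\ref{l:model} gives $(3)\Rightarrow(4)$, and Proposition~\ref{p:converse} gives $(4)\Rightarrow(2)$.
\end{proof}

\subsection{Notations}
From now on $I=[0,1]$ and $f$ satisfies the hypotheses of Theorem~\ref{t:main}. The set $\Crit(f)$ is finite and non-empty. Put
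$$q:=\#\Crit(f)\qquad\text{and}\qquad \ell:=\min\{\ell_c:c\in\Crit(f)\}>1.$$
Sums, products, maxima and minima over $c$ range over $\Crit(f)$. Intervals are non-degenerate and contained in $I$. We write $\hull{T}{c}$ for the smallest interval containing the interval $T$ and the point $c$. For intervals $J\subset T$, put
$$[T:J]:=\log\frac{|T|}{|J|}.$$

\section{Non-recurrence and the affine model}

This section contains the two easy parts of Theorem~\ref{t:main}, namely $(1)\Leftrightarrow(2)$ and $(3)\Rightarrow(4)$.

\subsection{Chains and recurrent points}

\begin{lemma}\label{l:small}
Let $\kappa>0$. If $r$ is small enough, then all members of all $r$-chains are shorter than $\kappa$.
\end{lemma}

\begin{proof}
Divide $I$ into finitely many intervals shorter than $\kappa/2$. The iterates of each piece are non-degenerate and eventually equal to $I$, so their lengths have a common lower bound $\eta>0$. An interval of length at least $\kappa$ contains a piece. Hence no iterate maps it into a ball of radius $r<\eta/2$.
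\end{proof}

\begin{lemma}\label{l:recurrence}
If $x\in I$ is not recurrent and $r$ is small enough, then $x$ lies in at most one member of each $r$-chain. If $x$ is recurrent, then for every $r>0$ there are $r$-chains with arbitrarily many members containing $x$. In particular, $f$ is semi-hyperbolic exactly when none of its critical points is recurrent.
\end{lemma}

\begin{proof}
If $x$ is not recurrent, apply Lemma~\ref{l:small} with $\kappa:=\inf_{n\ge1}|f^n(x)-x|>0$. If $x\in W_i\cap W_j$ with $i<j$, then $W_j$ contains both $x$ and $f^{j-i}(x)$, contrary to $|W_j|<\kappa$.

Let $x$ be recurrent and put $V:=B(x,r/2)$. Suppose that $f^m(x)\in V$, and call $j\in\{0,\dots,m\}$ \emph{good for $m$} if $x$ and $f^j(x)$ lie in the same component of $f^{-(m-j)}(V)$. Choose $p\ge1$ such that $f^p(x)$ lies in the component of $f^{-m}(V)$ containing $x$. Then $f^{m+p}(x)\in V$. The index $0$ is good for $m+p$, and so is $p+j$ whenever $j$ is good for $m$. Starting from $m=0$, we thus obtain arbitrarily many good indices. This suffices, since $V\subset B(f^m(x),r)$.
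\end{proof}

\subsection{The affine model and the maximal entropy measure}\label{ss:model}
A \emph{linearization of slope $s$} is a homeomorphism $h:I\to I$ such that $h\circ f\circ h^{-1}$ is piecewise affine with slopes $\pm s$. Exactness forces $s>1$. Let $\mu_h(X)$ be the Lebesgue measure of $h(X)$. Then $f$ multiplies by $s$ the $\mu_h$-measure of each interval on which it is monotone. The critical points cut any interval into at most $q+1$ such intervals. So, for every interval $T$ and every $n\ge0$,
\begin{equation}\label{e:growth}
(q+1)^{-\nu}s^n\mu_h(T)\le\mu_h(f^n(T))\le s^n\mu_h(T),
\end{equation}
where $\nu$ is the number of $j\in\{0,\dots,n-1\}$ such that $f^j(T)$ meets $\Crit(f)$.

We use the following classical facts.
\begin{itemize}
\item A topologically exact multimodal map $f$ has a linearization of slope $\exp(h_\tp(f))$ \cite{Par66,MT88}.
\item Such a map has a unique maximal entropy measure \cite{Hof}.
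\item A piecewise affine interval map with slopes $\pm s$, $s>1$, has an invariant probability density of bounded variation \cite{LY73}.
\end{itemize}
In \cite{Li13} the measures $\mu_f$ and $\mu_h$ are identified. They differ in general, because $\mu_h$ is invariant only if almost every point has exactly $s$ preimages. The following standard comparison is enough.

\begin{lemma}\label{l:model}
Let $h$ be a linearization of slope $s=\exp(h_\tp(f))$. Then $M^{-1}\mu_h\le\mu_f\le M\mu_h$ for some $M\ge1$. If $\mu_f$ is doubling, then $h$ is quasi-symmetric.
\end{lemma}

\begin{proof}
Let $\varphi$ be an invariant probability density of bounded variation for $F:=h\circ f\circ h^{-1}$. It is bounded, and it is at least some $a>0$ on some interval $U$. Choose $p$ with $F^p(U)=I$. For almost every $y$,
$$\varphi(y)=s^{-p}\sum_{F^p(x)=y}\varphi(x)\ge as^{-p}.$$
Let $\mathcal P$ be the partition into the affine pieces of $F$. The atoms of $\bigvee_{j=0}^{n-1}F^{-j}\mathcal P$ have length at most $s^{-n}$, hence measure at most $s^{-n}\sup\varphi$ for $\varphi\,dx$. So $\varphi\,dx$ has entropy at least $\log s$, and it equals $h_*\mu_f$ by uniqueness. This proves the first assertion.

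If $\mu_f$ is doubling, then so is $\mu_h$. After increasing the constant, the doubling inequality holds for all radii, since $\inf_x\mu_h(B(x,r_*))>0$. Each of two adjacent intervals of length $2r$ lies in the ball of radius $4r$ about the midpoint of the other. Their $\mu_h$-measures are therefore comparable, which says that $h$ is quasi-symmetric.
\end{proof}

\section{Non-recurrence implies doubling}\label{s:doubling}

Since $|B(x,2r)|\le2|B(x,r)|$, the next proposition and Lemma~\ref{l:model} give the implication $(2)\Rightarrow(3)$.

\begin{proposition}\label{p:doubling}
Suppose that no critical point of $f$ is recurrent, and let $h$ be a linearization. Then $\mu_h(T)/\mu_h(J)$ is bounded over all pairs of intervals $J\subset T$ with $|T|\le2|J|$.
\end{proposition}

The proof comes after two distortion estimates. The first is \cite[Theorem~A]{LS10}; see also \cite[Theorem~C]{vSV04}. It holds for every multimodal map of class $C^3$ with non-flat critical points whose periodic points are hyperbolic repelling.

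\begin{koebe}
There are $\xi>0$ and $K_0\ge1$ with the following property. Let $f^n:W\to W'$ be a diffeomorphism between open intervals, with $|W'|\le\xi$. Let $U\subset W$ be a closed interval such that both components of $W'\setminus f^n(U)$ have length at least $|f^n(U)|$. Then $|Df^n(x)|\le K_0|Df^n(y)|$ for all $x,y\in U$.
\end{koebe}

The second estimate describes a single iterate and uses only calculus. For intervals $J\subset T$, put
$$\gamma_c(T,J):=[\hull{T}{c}:\hull{J}{c}]\qquad\text{and}\qquad
\rho(T):=\max_c\frac{|T|}{|\hull{T}{c}|}.$$
Note that $|T|\le\rho(T)\le1$. Since $\hull{T}{c}\setminus\hull{J}{c}\subset T\setminus J$ and $|\hull{J}{c}|\ge|J|$, we have
\begin{equation}\label{e:gamma}
0\le\gamma_c(T,J)\le[T:J],\qquad\text{and hence}\qquad\rho(J)\le\rho(T).
\end{equation}

\begin{lemma}\label{l:step}
There is $A>0$ such that, for all intervals $J\subset T$,
$$\Bigl|[f(T):f(J)]-[T:J]-\sum_c(\ell_c-1)\gamma_c(T,J)\Bigr|\le A\rho(T).$$
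\end{lemma}

\begin{proof}
Near a critical point $c$ we have $|D\psi\circ f|\,|Df|=\ell_c|\phi|^{\ell_c-1}|D\phi|$, and $\phi(y)/(y-c)$ extends to a $C^1$ function without zeros. Hence there is a Lipschitz function $g$ on $I$ such that
$$|Df(y)|=e^{g(y)}\prod_c|y-c|^{\ell_c-1}.$$
We claim that, for every interval $U$ and every $x\in U$,
\begin{equation}\label{e:slope}
\log\frac{|f(U)|}{|U|}=g(x)+\sum_c(\ell_c-1)\log|\hull{U}{c}|+O(\rho(U)),
\end{equation}
with an implied constant depending only on $f$. For $y\in U$ we have
\begin{equation}\label{e:hull}
|\hull{U}{c}|-|U|\le|y-c|\le|\hull{U}{c}|.
\end{equation}
If $\rho(U)\le1/2$, then $U$ contains no critical point and $\log|y-c|=\log|\hull{U}{c}|+O(\rho(U))$. In this case \eqref{e:slope} follows from the mean value theorem.

If $\rho(U)>1/2$, an error $O(1)$ is enough. The upper bound for $|f(U)|$ follows from \eqref{e:hull}. For the lower bound, let $U'$ be the middle third of a longest component of $U\setminus\Crit(f)$. For $y\in U'$ we have $|y-c|\ge|U'|\ge|U|/(3q+3)$, so $|\hull{U}{c}|\le(3q+4)|y-c|$ by \eqref{e:hull}. Now use $|f(U)|\ge|U'|\inf_{U'}|Df|$. This proves the claim.

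Apply \eqref{e:slope} to $T$ and to $J$ with the same $x\in J$, subtract, and use $\rho(J)\le\rho(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:doubling}]
Put $S:=\Crit(f)\cup\partial I$, and let $E\subset\partial I$ be the set of recurrent points of $S$. If $p\in E$, then $p\in\omega(p)=f(\omega(p))$, so $p=f(p')$ with $p'\in\omega(p)=\omega(p')$. As $f$ has an extremum at $p'$, we have $p'\in S$, and so $p'\in E$. Thus $E\subset f(E)$. It follows that $f$ permutes $E$ and that $f^2$ fixes each point of $E$.

Choose $\lambda>1$ and $0<\kappa<\min\{\xi,1\}$ such that $|Df^2|\ge\lambda$ on the closed $\kappa$-neighborhood $\Omega$ of $E$. By Lemmas~\ref{l:small} and~\ref{l:recurrence}, we can fix $r>0$ such that, in every $r$-chain, all members are shorter than $\kappa$ and each point of $S\setminus E$ lies in at most one member.

Consider an $r$-chain $W_0,\dots,W_m$ and a closed interval $J\subset W_0$. Put $J_j:=f^j(J)$. Let $U_j\subset\overline{W_j}$ be a shortest interval that contains $J_j$ and is not contained in $W_j$, and put $\sigma_j:=[U_j:J_j]$. We claim that
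\begin{equation}\label{e:space}
1+\sigma_m\le L(1+\sigma_0),
\end{equation}
with $L\ge1$ independent of the chain and of $J$.

Let $a<b$. Since $W_a$ is a component of $f^{-(b-a)}(W_b)$, the interval $f^{b-a}(U_a)$ is not contained in $W_b$. Hence
\begin{equation}\label{e:push}
\sigma_b\le[f^{b-a}(U_a):f^{b-a}(J_a)].
\end{equation}
We show that $(1+\sigma_b)/(1+\sigma_a)$ is uniformly bounded in three cases.

(i) \emph{$b=a+1$.} This follows from \eqref{e:push}, Lemma~\ref{l:step} and \eqref{e:gamma}.

(ii) \emph{$W_j\cap S=\emptyset$ for $a\le j<b$.} Each of these $W_j$ is an open interval without critical points whose endpoints are mapped outside $W_{j+1}$. So $f^{b-a}$ is a diffeomorphism from $W_a$ onto $W_b$. With $t_j:=e^{\sigma_j}-1$, the distance from $J_j$ to $I\setminus W_j$ is $t_j|J_j|$. If $t_b\ge4$, extend $J_b$ by $t_b|J_b|/4$ on each side. The Koebe principle applies to the preimage of this interval in $W_a$ and gives $t_a\ge t_b/(4K_0)$. Thus $t_b\le4+4K_0t_a$ in any case, and $\sigma_b\le\sigma_a+\log(5K_0)$.

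(iii) \emph{$W_a$ meets $E$.} Then for every $j\ge a$ the interval $W_j$ meets $E$, so $\overline{W_j}\subset\Omega$. Hence $|W_{j+2}|\ge\lambda|W_j|$ for $a\le j\le m-2$, and $\sum_{j\ge a}|W_j|\le2\lambda/(\lambda-1)$. Since $\log|Df|$ is Lipschitz on $\Omega$, the oscillation of $\log|Df^{b-a}|$ on $\overline{W_a}$ is uniformly bounded. By \eqref{e:push}, $\sigma_b-\sigma_a$ is uniformly bounded from above.

Before the chain first meets $E$, at most $q+2$ of its members meet $S$. So we can go from $0$ to $m$ in at most $q+2$ steps of type (i), $q+3$ steps of type (ii) and one step of type (iii). This proves \eqref{e:space}.

Let $s$ be the slope of $h$. Choose $\eps>0$ such that every interval of $\mu_h$-measure at most $\eps$ has length at most $re^{-2L}$. Let $J\subset T$ satisfy $|T|\le2|J|$; we may take both intervals closed. If $\mu_h(J)>\eps$, then $\mu_h(T)/\mu_h(J)\le1/\eps$. Otherwise choose $m\ge0$ with
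$$\eps/s<s^m\mu_h(J)\le\eps,$$
and consider the $r$-chain $W_0,\dots,W_m$ of a point of $J$. By \eqref{e:growth} we have $|J_m|\le re^{-2L}$, so $J\subset W_0$. As $|U_m|\ge r$, we also have $\sigma_m\ge2L$. Then \eqref{e:space} gives $\sigma_0>1>[T:J]$, and therefore $T\subset W_0$. Consequently $f^j(T)$ meets $\Crit(f)$ for at most $q$ indices $j<m$, and \eqref{e:growth} gives
\[
\mu_h(T)\le(q+1)^qs^{-m}\le(q+1)^qs\eps^{-1}\mu_h(J).\qedhere
\]
\end{proof}

\section{Quasi-symmetry implies non-recurrence}\label{s:converse}

It remains to prove the implication $(4)\Rightarrow(2)$.

\begin{proposition}\label{p:converse}
If $f$ has a quasi-symmetric linearization, then no critical point of $f$ is recurrent.
\end{proposition}

The proof uses Lemma~\ref{l:step} and the two lemmas below. We fix a quasi-symmetric linearization $h$, let $s>1$ be its slope, and write $\mu:=\mu_h$.

\subsection{Preliminaries}
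The first lemma is the usual dyadic estimate for quasi-symmetric maps; compare \cite{BA56}. It also shows that $h^{-1}$ is quasi-symmetric, so the direction of the conjugacy in $(4)$ does not matter.

\begin{lemma}\label{l:qs}
There is $K\ge1$ such that, for all intervals $J\subset T$,
$$K^{-1}\log\frac{\mu(T)}{\mu(J)}-1\le[T:J]\le K\log\frac{\mu(T)}{\mu(J)}+K.$$
\end{lemma}

\begin{proof}
There is $\theta\in(0,1/2]$ such that each half of an interval carries a proportion between $\theta$ and $1-\theta$ of its measure. Let $n\ge1$ satisfy $2^{-n}<|J|/|T|\le2^{1-n}$. Then $J$ contains one of the $2^{n+1}$ equal parts of $T$, and it is covered by at most two of the $2^{n-1}$ equal parts of $T$. Hence $\theta^{n+1}\le\mu(J)/\mu(T)\le2(1-\theta)^{n-1}$. Take logarithms.
\end{proof}

\subsection{Counting close approaches}

\begin{lemma}\label{l:count}
Let $c_0$ be a recurrent critical point, and put
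$$d_j:=\min_c|h(f^j(c_0))-h(c)|\qquad(j\ge0).$$
For all integers $N,k\ge1$ there are an integer $m\ge1$ and a number $t\in(0,1)$ such that, among the indices $j\in\{0,\dots,m-1\}$:
\begin{enumerate}[(a)]
\item at least $N$ satisfy $d_j<ts^{j-k}$;
\item for each integer $i\ge0$, fewer than $N+q+i$ satisfy $d_j<ts^{j+i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No critical point is periodic, because periodic points are repelling. So there is $\delta\in(0,1)$ such that each of the $q$ sets $h^{-1}(B(h(c),\delta))$ is disjoint from its first $k$ images. Thus, among any $k$ consecutive indices $j$, at most $q$ satisfy $d_j<\delta$. Put
$$G(n):=\{j: 0\le j<n\ \text{ and }\ d_j<\delta s^{j-n}\},$$
which is empty for $n\le0$.

Given $n\ge0$, choose $p\ge1$ with $f^p(c_0)$ so close to $c_0$ that $d_{p+j}<\delta s^{j-n}$ for all $j\in G(n)$. Then $G(n+p)$ contains $p+G(n)$. It also contains $0$, since $d_0=0$. Hence $\#G(n)$ is unbounded.

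Let $n$ be the \emph{least} integer with $\#G(n)\ge N+q$, and put $m:=n-k$ and $t:=\delta s^{-m}$. At most $q$ elements of $G(n)$ lie in $[m,n)$, so at least $N$ are smaller than $m$. This gives $m\ge1$ and (a). The indices counted in (b) that are smaller than $m-i$ form the set $G(m-i)$, which has fewer than $N+q$ elements by minimality. There are at most $i$ other indices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:converse}]
Suppose that $c_0$ is a recurrent critical point. With $K$ as in Lemma~\ref{l:qs}, fix an integer $N$ such that
\begin{equation}\label{e:N}
N(\ell-1)>K^2.
\end{equation}
Let $k\ge1$, and take $m$ and $t$ from Lemma~\ref{l:count}. Below, $O(1)$ denotes a quantity bounded in terms of $f$, $h$ and $N$ only. Choose closed intervals $J\subset T$ containing $c_0$ with
$$\mu(T)=t\qquad\text{and}\qquad\mu(J)=ts^{-k},$$
and put $T_j:=f^j(T)$ and $J_j:=f^j(J)$. We estimate $[T_m:J_m]$ in two ways.

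If $T_j$ meets $\Crit(f)$, then $d_j\le\mu(T_j)\le ts^j$. By (b) with $i=1$, this happens for at most $N+q$ indices $j<m$. So \eqref{e:growth} gives, with $\beta:=(q+1)^{-N-q}$ and for $0\le j\le m$,
\begin{equation}\label{e:sizes}
\beta ts^j\le\mu(T_j)\le ts^j\qquad\text{and}\qquad
\beta ts^{j-k}\le\mu(J_j)\le ts^{j-k}.
\end{equation}
By Lemma~\ref{l:qs},
\begin{equation}\label{e:upper}
[T_m:J_m]\le Kk\log s+O(1).
\end{equation}

For a lower bound, sum the estimate of Lemma~\ref{l:step} along the orbit. As $[T:J]$ and all the $\gamma_c$ are non-negative, we get
\begin{equation}\label{e:sum}
[T_m:J_m]\ge(\ell-1)\sum_{j=0}^{m-1}\sum_c\gamma_c(T_j,J_j)-A\sum_{j=0}^{m-1}\rho(T_j).
\end{equation}

\emph{The first sum is large.} Let $j$ be one of the indices in (a), and let $c$ attain the minimum defining $d_j$. By \eqref{e:sizes},
$$\mu(\hull{J_j}{c})\le\mu(J_j)+d_j\le2ts^{j-k}\qquad\text{and}\qquad
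\mu(\hull{T_j}{c})\ge\beta ts^j.$$
So $\gamma_c(T_j,J_j)\ge K^{-1}k\log s-O(1)$ by Lemma~\ref{l:qs}. There are at least $N$ such indices.

\emph{The second sum is bounded.} Let $i\ge0$. If $d_j\ge ts^{j+i}$, then $\mu(\hull{T_j}{c})\ge d_j\ge s^i\mu(T_j)$ for every $c$, and Lemma~\ref{l:qs} gives $\rho(T_j)\le es^{-i/K}$. By (b), the $(N+q+i)$-th largest of the numbers $\rho(T_0),\dots,\rho(T_{m-1})$, if there is one, is therefore at most $es^{-i/K}$. Since $\rho\le1$,
$$\sum_{j=0}^{m-1}\rho(T_j)\le N+q+e\sum_{i\ge0}s^{-i/K}=O(1).$$

Inserting these two estimates in \eqref{e:sum} and comparing with \eqref{e:upper}, we obtain
$$N(\ell-1)K^{-1}k\log s\le Kk\log s+O(1).$$
For large $k$ this contradicts \eqref{e:N}.
\end{proof}

\begin{remark}\label{r:inflection}
The following example, which is not used above, shows that inflection points must be counted in the definition of criticality. For $a\in[1/2,1]$ put
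$$g_a(x):=\frac{(x-a)^3+a^3}{(1-a)^3+a^3}\qquad\text{and}\qquad f_a:=4g_a(1-g_a).$$
The polynomial $f_a:I\to I$ has negative Schwarzian derivative. Its critical points are $a$ and the turning point $z_a:=g_a^{-1}(1/2)$. We have $z_a\mapsto1\mapsto0\mapsto0$ and $Df_a(0)\ge3$.

Consider the continuous non-decreasing maps $u:I\to I$ fixing $0$ and $1$. Replacing $u$ by $\frac12u\circ f_a$ on $[0,z_a]$ and by $1-\frac12u\circ f_a$ on $[z_a,1]$ contracts the uniform distance by $1/2$. The fixed point $h_a$ depends continuously on $a$ and semi-conjugates $f_a$ to the tent map $F(x):=1-|1-2x|$. As $h_{1/2}(1/2)=1/2$ and $h_1(1)=1$, we can choose $a$ such that $h_a(a)$ has a dense $F$-orbit.

By Singer's theorem \cite[Theorem~II.6.1]{dMvS93}, a cycle of $f_a$ that is not hyperbolic repelling attracts a critical point or an endpoint of $I$. So there is no such cycle. By the absence of wandering intervals, there is then no interval on which all iterates of $f_a$ are monotone \cite[Lemma~II.3.1 and Chapter~IV, Theorem~A]{dMvS93}. If $h_a$ were constant on an interval, then at most one iterate of that interval would contain $z_a$, because $1/2$ is not periodic for $F$. A later iterate would then be an interval of the excluded kind. Hence $h_a$ is a conjugacy.

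Thus $f_a$ satisfies the hypotheses of Theorem~\ref{t:main}, and its critical point $a$ is recurrent. Yet, by Lemma~\ref{l:recurrence}, for small $r$ at most one member of each $r$-chain contains a turning point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABV00}
J.~F. Alves, C.~Bonatti and M.~Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. \textbf{140} (2000), 351--398.

\bibitem{BC85}
M.~Benedicks and L.~Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. (2) \textbf{122} (1985), 1--25.

\bibitem{BA56}
A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{Bru96}
H.~Bruin, \emph{Quasi-symmetry of conjugacies between interval maps}, Nonlinearity \textbf{9} (1996), 1191--1207.

\bibitem{CJY94}
L.~Carleson, P.~W. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{25} (1994), 1--30.

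\bibitem{HP09}
P.~Ha\"{\i}ssinsky and K.~M. Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque \textbf{325} (2009).

\bibitem{Hof}
F.~Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, I and II, Israel J. Math. \textbf{34} (1979), 213--237, and \textbf{38} (1981), 107--115.

\bibitem{LY73}
A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Li13}
H.~Li, \emph{Interval maps quasi-symmetrically conjugated to a piecewise affine map}, arXiv:1309.7593.

\bibitem{LS10}
S.~Li and W.~Shen, \emph{An improved real $C^3$ Koebe principle}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1485--1494.

\bibitem{dMvS93}
W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem{MT88}
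J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. \textbf{1342}, Springer, Berlin, 1988, 465--563.

\bibitem{Par66}
W.~Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem{PRL07}
F.~Przytycki and J.~Rivera-Letelier, \emph{Statistical properties of topological Collet--Eckmann maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 135--178.

\bibitem{Riv10}
J.~Rivera-Letelier, \emph{The maximal entropy measure detects non-uniform hyperbolicity}, Math. Res. Lett. \textbf{17} (2010), 851--866; arXiv:1005.2640.

\bibitem{Riv12}
J.~Rivera-Letelier, \emph{Asymptotic expansion of smooth interval maps}, arXiv:1204.3071.

\bibitem{vSV04}
S.~van Strien and E.~Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782.

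\end{thebibliography}

\end{document}
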